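# A Uniqueness Theorem for the Answer Set Semantics of Higher-Order Logic Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Two answer set semantics have been proposed for higher-order logic programs, one based on Approximation Fixpoint Theory (AFT) and one on equilibrium logic. They disagree on very small programs, and it has been asked which of them is correct. We state six postulates that concern only programs and their two-valued answer sets, and we prove that exactly one semantics satisfies them: the equilibrium semantics. The AFT semantics satisfies five of the postulates. The remaining one says that unfolding a definition preserves answer sets. The theorem holds at all orders and over every finite universe of individuals. We also lift Pearce's theorem to higher types: the equilibrium models of a program correspond bijectively to those Gelfond–Lifschitz stable models of a ground instantiation that are extensional in the sense of Bezem. Finally, we show that the two semantics agree whenever no recursion passes through an argument, which proves a conjecture of Charalambidis, Chatziagapis, Kostopoulos and Rondogiannis.

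## 1 Introduction

Confidence in answer set programming (ASP) rests on the agreement of very different definitions. For normal programs, the reduct of Gelfond and Lifschitz (1988), the equilibrium logic of Pearce (1996) and Approximation Fixpoint Theory (Denecker et al. 2004) all select the same models. Brass and Dix (1997) showed, moreover, that these models can be characterized by the program transformations that preserve them.

At higher types the agreement breaks down. Bogaerts et al. (2024) defined a stable model semantics using AFT, and Charalambidis et al. (2025) determined its expressive power. Charalambidis et al. (2026) then introduced an equilibrium semantics and characterized strong equivalence for it. They exhibited programs on which the two semantics differ, observed that unfolding can change the AFT stable models, and asked what the correct answer set semantics for higher-order programs is.

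Examples alone cannot settle this question. The equilibrium semantics involves several design decisions: three truth values, a restriction to justification-monotonic relations, and a particular notion of totality. Other decisions, or a better AFT approximator, might have supported program transformation equally well. Nor is there an accepted reduct to appeal to, since negation can be hidden inside a predicate or passed as an argument (Bogaerts et al. 2024).

We show that a few principles of programming leave no choice. Our contributions are the following.

- We formulate six postulates for an arbitrary assignment of two-valued answer sets to programs. None mentions a third truth value, a reduct or minimality. We prove that the equilibrium semantics is the only assignment that satisfies them (Theorem 6). The AFT semantics satisfies every postulate except unfolding, and no change of approximator on the two-valued interpretations can satisfy all six.

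- We characterize equilibrium models by the ordinary reduct (Theorem 9). Rondogiannis and Symeonidou (2018) showed that the ground instantiation of a higher-order program can have non-extensional stable models, and raised the prospect of a construction that yields only extensional ones. When ground terms may use nonrecursive definitions, the equilibrium semantics yields exactly the extensional ones.

- We prove that the AFT and equilibrium semantics coincide when no recursion passes through an argument, with no restriction on recursion through negation (Theorem 10). This includes the Stratified+Choices conjecture of Charalambidis et al. (2026).

We allow a finite universe of individuals throughout, so the results cover Higher-Order Datalog with negation. All proofs are in the appendices.

## 2 The Language HOL

Fix a finite nonempty set $U$ of individual constants. Predicate types $\pi$ and argument types $\rho$ are given by
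$$\pi ::= o \mid \rho\to\pi, \qquad \rho ::= \iota\mid\pi .$$
There are infinitely many variables of each argument type and infinitely many predicate constants of each predicate type.

*Expressions* are built by typed application from variables, constants, and equality ${\approx}:\iota\to\iota\to o$. An expression is *closed* if it has no variables. An *atom* is an expression $E$ of type $o$, and a *literal* is an atom or a negated atom ${\sim}E$.

**Definition 1.** A *rule* has the form $p\,\bar R\leftarrow L_1,\dots,L_m$ with $m\ge0$. Here $p$ is a predicate constant, $\bar R$ is a list of distinct variables, $p\,\bar R$ is an atom, and the $L_i$ are literals. Variables outside $\bar R$ are *existential*. A *program* consists of a finite set of predicate constants, its *signature*, and a finite set of rules over that signature.

Rules are identified up to renaming of variables. Programs are *disjoint* if their signatures are. Omitting $\iota$ gives the language of Charalambidis et al. (2026), and all our statements and proofs apply to that language too.

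A predicate $p$ *depends on* $q$ if $q$ occurs in the body of a rule for $p$.

**Definition 2.** A *library predicate* of a program is one from which no cycle of dependencies is reachable.

- A *library* is a program that has only library predicates. It is *plain* if it has no existential variables.
- A program *extends* a library $L$ if it contains $L$ and has no further rules for the predicates of $L$.
- A program is *flat* if all its non-library predicates have type $o$.
- A program is *propositional* if it has no variables and all its predicate constants have type $o$.

**Example 1.** The rules
$$\mathtt{neg}\ R\leftarrow{\sim}R,\qquad \mathtt{twice}\ G\ R\leftarrow G\,(G\,R)$$
form a plain library. Adding $\mathtt a\leftarrow\mathtt{twice}\ \mathtt{neg}\ \mathtt a$ gives a flat program. Adding $\mathtt p\ G\leftarrow G\,(\mathtt p\,(\mathtt{twice}\ G))$ gives a program that is not flat.

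## 3 Equilibrium Semantics and Definability

We recall the semantics of Charalambidis et al. (2026), adding individuals in the evident way.

Let $[\![\iota]\!]=U$, ordered discretely. Let $[\![o]\!]=\{F,T^*,T\}$, with the truth order $F<T^*<T$ and the justification order $\preceq$, whose only strict pair is $T^*\prec T$. The domain $[\![\rho\to\pi]\!]$ consists of the $\preceq$-monotonic functions, with both orders taken pointwise. All these domains are finite.

Individuals, $F$ and $T$ are *total*. A function is total if it maps total elements to total elements.

An *interpretation* $I$ assigns elements to the predicates of a signature, and a *state* $s$ assigns elements to variables. Orders and totality extend componentwise. Expressions are evaluated by application, and $\approx$ is two-valued equality. We put ${\sim}F=T$ and ${\sim}T^*={\sim}T=F$. A body takes the minimum of its literals. Define
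$$\Phi_P(I)(p)\,\bar d=\max\{[\![B]\!]_{I,s} : (p\,\bar R\leftarrow B)\in P,\ s(\bar R)=\bar d\},$$
where $\min\emptyset=T$ and $\max\emptyset=F$.

**Definition 3.** An interpretation $I$ is a *model* of $P$ if $\Phi_P(I)\le I$. It is an *equilibrium model* if it is total and is a $\preceq$-minimal model.

*Two-valued* elements and interpretations are those of the full type hierarchy over $U$ and $\{\mathit{false},\mathit{true}\}$. We use the projection and expansion maps of Charalambidis et al. (2026), written here as $|\cdot|$ and $\varepsilon$. Both are the identity on $U$. At type $o$, put $|F|=\mathit{false}$, $|T^*|=|T|=\mathit{true}$, $\varepsilon\,\mathit{false}=F$ and $\varepsilon\,\mathit{true}=T$. At function types, put
$$|d|\,b=|d\,(\varepsilon b)|,\qquad(\varepsilon a)\,e=\varepsilon(a\,|e|).$$

**Lemma 1.** The element $\varepsilon a$ is total, $|\varepsilon a|=a$, $d\preceq\varepsilon|d|$, and $|d\,e|=|d|\,|e|$. If $d\preceq d'$, then $|d|=|d'|$, and $d'$ is total whenever $d$ is.

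We say that $I$ lies *over* $M$ if $|I|=M$. By Lemma 1, all interpretations over $M$ take the value $F$ at the same arguments. They form a finite lattice on which $\le$ and $\preceq$ coincide. Its top is $\varepsilon M$. Its bottom $\bot_M$ takes the value $T^*$ wherever it is not $F$.

A map $f$ between finite products of domains is *admissible* if it is $\preceq$-monotonic and preserves totality. It induces the two-valued map $|f|(M)=|f(\varepsilon M)|$, and $|f(I)|=|f|(|I|)$. Admissible maps are closed under composition, tupling and pointwise maximum $\vee$.

**Lemma 2.** The operator $\Phi_P$ is admissible, and $|\Phi_P|$ is the classical immediate consequence operator. In the definition of $\Phi_P$, any existential variable may be restricted to elements of the form $\varepsilon a$.

Call $M$ *supported* if $|\Phi_P|(M)=M$. Put
$$\mathcal E(P)=\{\,|I| : I\text{ is an equilibrium model of }P\,\}.$$

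**Proposition 3.** The following are equivalent:

1. $M\in\mathcal E(P)$.
2. $M$ is supported, and the least fixpoint of $\Phi_P$ over $M$ is total.
3. $\Phi_P$ has a fixpoint over $M$, and all its fixpoints over $M$ are total.

When these hold, the least fixpoint is the only equilibrium model over $M$.

Thus $\mathcal E(P)$ loses no information about the equilibrium models of $P$.

Induction along the dependencies shows that the operator of a library has exactly one fixpoint, which is total. We call its components the *values* of the library predicates. Every fixpoint of a program extending the library gives them these values.

**Theorem 4.** Every total element of a predicate type is the value of a predicate in a plain library.

This is the definability theorem of Charalambidis et al. (2026) in the form that we need, with individuals, without recursion and without existential variables. Our proof uses their device of a parameter that stands for $T^*$.

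## 4 Six Postulates for Answer Sets

A *semantics* is any function $\mathcal S$ that assigns to each program a set of two-valued interpretations of its signature, called its *answer sets*. We consider the following postulates.

**(P1) Foundedness.** The program with empty signature has an answer set. In a propositional program, deleting a rule whose head is a positive literal of its body preserves the answer sets.

**(P2) Definitions.** Let $q$ be outside the signature of $P$. Let $D$ be a finite set of rules for $q$ whose bodies mention only predicates of $P$. Adding $q$ and $D$ to $P$ extends each answer set by the relation that $D$ classically defines in it, and produces no other answer sets.

**(P3) Unfolding.** Let $C$ be a rule for $p$, and let $q\ne p$. Each of the following steps preserves the answer sets.

- (a) Suppose $q\,\bar E$ is a positive literal of $C$. Let $q\,\bar Q\leftarrow B_j$ be all the rules for $q$, renamed apart from $C$. Replace $C$ by the rules obtained by putting $B_j[\bar E/\bar Q]$ in place of that literal, one for each $j$.
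- (b) Suppose the only rule for $q$ is $q\,\bar Q\leftarrow E\,\bar Q$, with $E$ closed. Replace any one occurrence of $q$ in $C$ by $E$.

**(P4) Instantiation.** An existential variable can be replaced by sufficiently many instances. Precisely, let $Y$ be existential in a rule $C$ of $P$. There is a plain library $L_0$ disjoint from $P$ such that the following holds for every plain library $L$ that extends $L_0$ and is disjoint from $P$. The answer sets of $P\cup L$ are preserved when $C$ is replaced by the rules $C[c/Y]$, where $c$ ranges over the constants of $L$ and $U$ that have the type of $Y$.

**(P5) Extensionality.** Let $q$ and $r$ be predicates of the same type in a library $L$. Call them *interchangeable* in a program extending $L$ if replacing any one occurrence of $q$ outside $L$ by $r$ preserves the answer sets. If they are interchangeable in all flat programs extending $L$, then they are interchangeable in all programs extending $L$.

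**(P6) Persistence.** If an answer set of $P$ classically satisfies a rule $C$ over the same signature, then it is an answer set of $P\cup\{C\}$.

Tautology deletion and (P3a) come from Brass and Dix (1997); see also Aravindan and Dung (1995). Step (P3b) says that a name can be replaced by the expression it abbreviates. Postulate (P4) is the usual reading of a variable through its instances. Persistence is a familiar property of stable models (see, for example, Lee and Wang 2016).

Postulate (P5) is modelled on the context lemma of Milner (1977). A flat program can apply $q$ and $r$ to nonrecursively defined arguments built from its propositions. The postulate says that two predicates which agree in all such tests count as the same predicate.

**Example 2.** Consider $\mathtt a\leftarrow\mathtt{neg}\,(\mathtt{neg}\ \mathtt a)$ together with the rule for $\mathtt{neg}$. By (P2) and (P3b), we may give $\mathtt{neg}\ \mathtt a$ the name $\mathtt b$. Two applications of (P3a) then produce
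$$\mathtt a\leftarrow{\sim}\mathtt b,\qquad\mathtt b\leftarrow{\sim}\mathtt a .$$
Either rule alone is nonrecursive, so (P1) and (P2) give it an answer set. That answer set satisfies the other rule. By (P6), the original program has one answer set in which $\mathtt a$ is true and one in which it is false.

**Proposition 5.** The equilibrium semantics $\mathcal E$ satisfies (P1)–(P6).

## 5 The Uniqueness Theorem for Higher-Order Logic Programs

Before stating the main theorem, we describe the obstacle to proving it.

Flat programs can be unfolded into propositional ones, as in Example 2. This fails for the rule $\mathtt p\ G\leftarrow G\,(\mathtt p\,(\mathtt{twice}\ G))$. Its calls have ever larger arguments, and the recursive call lies under a variable that may stand for negation. Moreover, the only postulate against circular reasoning is (P1), which concerns propositional programs. No postulate says directly that $\mathtt p\ R\leftarrow\mathtt p\ R$ cannot justify $\mathtt p$.

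The proof treats one candidate answer set $M$ at a time. It uses Theorem 4 to compare the program with another in which all recursion passes through a single proposition.

If $M\notin\mathcal E(P)$, we add rules that are true in $M$ and absorb all the original rules. In the resulting program the single proposition supports only itself, and (P1) rejects $M$.

If $M\in\mathcal E(P)$, we use unfolding to insert the successive approximations to the equilibrium model into the program. The last approximation forms a subprogram that has $M$ as an answer set, again by reduction to one proposition. Persistence restores the other rules.

**Theorem 6.** A semantics satisfies (P1)–(P6) if and only if it is the equilibrium semantics $\mathcal E$.

The third truth value, justification monotonicity and totality appear in no postulate. Theorem 6 shows that any other construction, logical or algebraic, must either give the same answer sets or give up a postulate.

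**Proposition 7.** The two-valued AFT stable model semantics satisfies every postulate except (P3). For each of (P1), (P2), (P4) and (P6), there is also a semantics different from $\mathcal E$ that satisfies the other five postulates.

We leave open whether (P5) follows from the others.

**Corollary 8.** No semantics whose answer sets are always pairwise incomparable satisfies (P1)–(P6).

Indeed, the two answer sets in Example 2 are comparable. Exact stable fixpoints of an approximator are minimal fixpoints of the operator it approximates (Denecker et al. 2004). Hence no approximator on the lattice of two-valued interpretations yields all six postulates.

## 6 A Reduct for Higher-Order Programs

We now give a second characterization of $\mathcal E$, which does not use the postulates. Following Bezem (1999), we instantiate variables by closed expressions and treat closed atoms as propositional symbols.

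A program need not contain names for the arguments of its predicates, so we supply them. Given $P$, choose for each total element $e$ of a predicate type a plain library with a predicate $c_e$ of value $e$. Take these libraries disjoint from each other and from $P$, and let $\mathcal L$ be their union. For $e\in U$, put $c_e=e$. Adding further disjoint plain libraries to $\mathcal L$ affects nothing below, so one may simply take a copy of every plain library.

**Definition 4.** The *ground instantiation* $\mathrm{Gr}(P)$ consists of all closed instances of the rules of $P\cup\mathcal L$, together with the facts $c\approx c$ for $c\in U$.

This is an infinite normal propositional program. Its stable models are defined as usual: $N$ is stable if it is the least model of the Gelfond–Lifschitz reduct $\mathrm{Gr}(P)^N$.

**Definition 5** (Bezem). For a set $N$ of closed atoms, define a relation $\cong$ on closed expressions as follows.

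- At type $\iota$, it is identity.
- At type $o$, $E\cong E'$ means that $E\in N$ iff $E'\in N$.
- At function types, $E\cong E'$ means that $E\,A\cong E'A'$ whenever $A\cong A'$.

The set $N$ is *extensional* if $E\cong E$ for every closed $E$.

Given a two-valued interpretation $M$ of $P$, interpret each predicate of $\mathcal L$ by the projection of its value. Let $N_M$ be the set of closed atoms that are then true.

**Theorem 9.** The map $M\mapsto N_M$ is a bijection from $\mathcal E(P)$ onto the extensional stable models of $\mathrm{Gr}(P)$.

**Example 3.** For $\mathtt p\ R\leftarrow\mathtt{neg}\,(\mathtt{neg}\,(\mathtt p\ R))$, the ground instantiation chooses each atom $\mathtt p\,E$ independently. It therefore has uncountably many stable models. In an extensional one, the choice depends only on the truth value of $E$. Four models remain, and they correspond to the four equilibrium models listed by Charalambidis et al. (2026).

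For positive definitional programs, the agreement of the ground and domain-theoretic approaches was proved by Charalambidis, Rondogiannis and Symeonidou (2015). Theorem 9 is a counterpart for answer sets. Hidden negation causes no difficulty, because a call such as $\mathtt{neg}\,E$ is an atom with a ground rule of its own.

## 7 When Do the Two Semantics Agree?

Denecker et al. (2012) proved that the AFT and equilibrium semantics agree on propositional programs without nested negation. In HOL, nesting arises through arguments. The following condition is the stratification of Bogaerts et al. (2024) with its clause on negation removed.

**Definition 6.** A program is *argument-stratified* if its predicates can be assigned levels in $\mathbb N$ so that, in every rule for $p$:

- each predicate in the body has level at most that of $p$;
- each predicate occurring in the argument $E_2$ of a subexpression $(E_1\,E_2)$ has level less than that of $p$.

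**Theorem 10.** If $P$ is argument-stratified, then projection is a bijection from its equilibrium models onto its two-valued AFT stable models.

Every first-order program is argument-stratified. So is every Stratified+Choices program of Charalambidis et al. (2025), since its only unstratified recursion passes through the negations of the choice rules. Theorem 10 therefore proves the conjecture of Charalambidis et al. (2026). The conjecture has to be read as a correspondence between models, because projection is not injective on arbitrary interpretations.

Several questions remain. Our proofs use the finiteness of $U$, and function symbols would call for an infinitary form of definability. Disjunctive heads and nested implications fall outside the least fixpoint description of Proposition 3. It would also be useful to replace (P5) by a finite list of local transformations.

## References

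Aravindan, C. and Dung, P. M. 1995. On the correctness of unfold/fold transformation of normal and extended logic programs. *J. Log. Program.* 24(3).

Bezem, M. 1999. Extensionality of simply typed logic programs. In *Proc. ICLP*, 395–410.

Bloom, S. L. and Ésik, Z. 1993. *Iteration Theories*. Springer.

Bogaerts, B., Charalambidis, A., Chatziagapis, G., Kostopoulos, B., Pollaci, S. and Rondogiannis, P. 2024. The stable model semantics for higher-order logic programming. *Theory Pract. Log. Program.* 24(4), 737–754.

Brass, S. and Dix, J. 1997. Characterizations of the disjunctive stable semantics by partial evaluation. *J. Log. Program.* 32(3), 207–228.

Carayol, A. and Ésik, Z. 2015. An analysis of the equational properties of the well-founded fixed point. arXiv:1511.09423.

Charalambidis, A., Chatziagapis, G., Kostopoulos, B. and Rondogiannis, P. 2026. Equilibrium semantics and strong equivalence for higher-order logic programs. arXiv:2606.02387.

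Charalambidis, A., Kostopoulos, B., Nomikos, C. and Rondogiannis, P. 2025. The power of negation in Higher-Order Datalog. arXiv:2507.20251.

Charalambidis, A., Rondogiannis, P. and Symeonidou, I. 2015. Equivalence of two fixed-point semantics for definitional higher-order logic programs. arXiv:1509.03013.

Denecker, M., Bruynooghe, M. and Vennekens, J. 2012. Approximation fixpoint theory and the semantics of logic and answers set programs. In *Correct Reasoning*, LNCS 7265.

Denecker, M., Marek, V. and Truszczyński, M. 2004. Ultimate approximation and its application in nonmonotonic knowledge representation systems. *Inf. Comput.* 192(1).

Gelfond, M. and Lifschitz, V. 1988. The stable model semantics for logic programming. In *Proc. ICLP/SLP*.

Lee, J. and Wang, Y. 2016. Weighted rules under the stable model semantics. In *Proc. KR*.

Milner, R. 1977. Fully abstract models of typed λ-calculi. *Theor. Comput. Sci.* 4(1).

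Pearce, D. 1996. A new logical characterisation of stable models and answer sets. In *Proc. NMELP*, LNCS 1216.

Rondogiannis, P. and Symeonidou, I. 2018. Extensional semantics for higher-order logic programs with negation. *Log. Methods Comput. Sci.* 14(2:19).

## Appendix A. Proofs of Section 3

**Proof of Lemma 1.** We use induction on types. The base cases are immediate, so consider a function type.

The function $\varepsilon a$ takes equal values at $\preceq$-comparable arguments, so it is monotonic. All its values are total, and $|\varepsilon a|\,b=|\varepsilon(a\,|\varepsilon b|)|=a\,b$.

Since $e\preceq\varepsilon|e|$, we have $|d\,e|=|d\,(\varepsilon|e|)|=|d|\,|e|$. Consequently $d\,e\preceq\varepsilon|d\,e|=(\varepsilon|d|)\,e$. The two claims about $d\preceq d'$ follow pointwise. ∎

**Proof of Lemma 2.** Application, negation, minimum and maximum are $\preceq$-monotonic and preserve totality. They project to their classical counterparts. Since projection is onto, this gives the monotonicity of $\Phi_P$ and identifies $|\Phi_P|$.

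Replacing the value $y$ of an existential variable by $\varepsilon|y|$ does not decrease the body. The maximum can therefore be restricted to such values. They are total, so $\Phi_P$ preserves totality. ∎

**Proof of Proposition 3.** If $\Phi_P$ has a fixpoint over $M$, then $M$ is supported.

If $M$ is supported, then $\Phi_P$ is a monotonic operator on the lattice over $M$. Its least fixpoint there is the least model over $M$. Since $\preceq$-comparable interpretations have equal projections, this is the only $\preceq$-minimal model over $M$. Totality is upward closed, so (2) and (3) are equivalent, and they imply (1).

It remains to show that $M=|I|$ is supported when $I$ is an equilibrium model. Put $J=\Phi_P(I)\vee\bot_M$. Then $J\preceq I$, so $\Phi_P(J)\preceq\Phi_P(I)\le J$. Thus $J$ is a model, and $J=I$ by minimality.

We have $|\Phi_P|(M)\le M$. If the inequality were strict at $p\,\bar a$, then $J(p)\,(\varepsilon\bar a)$ would be $T^*$. This contradicts the totality of $I$. ∎

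**Proof of Theorem 4.** Consider typed terms built from variables, individual constants and $\approx$ by application, abstraction, negation, and finite conjunction and disjunction.

Every such term of predicate type, with free variables among $\bar V$, has the same meaning as $c\,\bar V$ for a predicate $c$ of a plain library. This follows by induction on the term. A variable, $\approx$, an application, a negation or a conjunction needs one new rule. A disjunction needs one rule per disjunct. An abstraction is a partial application. So it suffices to define total elements by closed terms.

*Step 1.* For every element $d$ we construct terms $g_d[u]$ and $t_d[u,x]$, with $u:o$, such that at $u=T^*$:

- $g_d=d$;
- $t_d=T$ iff $d\preceq x$;
- $t_d=F$ iff $|x|\neq|d|$.

For an individual, take $g_d=d$ and $t_d=(x\approx d)$.

For a predicate type we use induction on types. Let $\bar y$ range over the full argument tuples of $d$. Write $t_{\bar y}[u,\bar x]$ for $\bigwedge_i t_{y_i}[u,x_i]$. Put $\ell_T(z)=z$, $\ell_{T^*}(z)={\sim}{\sim}z$ and $\ell_F(z)={\sim}z$. Define
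$$t_d[u,x]=\bigwedge_{\bar y}\ell_{d\bar y}\big(x\ g_{y_1}[u]\cdots g_{y_n}[u]\big),$$
$$g_d[u]=\lambda\bar x.\ \bigvee_{d\bar y=T}t_{\bar y}[u,\bar x]\ \vee\bigvee_{d\bar y=T^*}\big(u\wedge t_{\bar y}[u,\bar x]\big).$$

We have $\ell_v(z)=T$ iff $v\preceq z$, and $\ell_v(z)=F$ iff $|v|\ne|z|$. This proves the claims about $t_d$.

Next, $g_d[T^*]\,\bar x=T$ iff $d\,\bar y=T$ for some $\bar y\preceq\bar x$, that is, iff $d\,\bar x=T$. Similarly, $g_d[T^*]\,\bar x=F$ iff $d\,\bar y=F$ for all $\bar y$ with $|\bar y|=|\bar x|$, that is, iff $d\,\bar x=F$. Hence $g_d[T^*]=d$.

*Step 2.* We construct a closed term $k_d$ for each total $d$, again by induction on types. Individuals name themselves.

Put $\mathit{tot}[x]=T$ for $x:\iota$. For $x$ of a predicate type, put
$$\mathit{tot}[x]=\bigwedge_{\bar y\text{ total}}\big(x\,k_{y_1}\cdots k_{y_n}\ \vee\ {\sim}(x\,k_{y_1}\cdots k_{y_n})\big).$$
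This is $T$ if $x$ is total and $T^*$ otherwise. Let
$$k_d=\lambda\bar x.\ g_d\Big[\bigwedge\nolimits_i\mathit{tot}[x_i]\Big]\,\bar x .$$

If some $x_i$ is not total, then $k_d\,\bar x=d\,\bar x$ by Step 1. Otherwise
$$k_d\,\bar x=g_d[T]\,\bar x\succeq g_d[T^*]\,\bar x=d\,\bar x .$$
Here $d\,\bar x$ is $F$ or $T$, so equality holds. ∎

## Appendix B. Proofs of Section 4

By Proposition 3(3), programs whose operators have the same fixpoints have the same image under $\mathcal E$. We also use the following consequence of that condition.

**(†)** Suppose a program consists of a library and rules for one further predicate $a:o$, and these rules induce the map $k:[\![o]\!]\to[\![o]\!]$. Then it has an $\mathcal E$-answer set with $a$ true iff $k(T^*)=T$.

**Proof of Proposition 5.**

(P1) The empty interpretation is an equilibrium model of the program with empty signature. A rule whose head is a positive literal of its body holds in every interpretation.

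(P2) Each fixpoint of $\Phi_P$ extends uniquely to a fixpoint for the enlarged program, and all fixpoints arise in this way. By Lemma 2, the extension projects to the classical extension, and it is total iff the original fixpoint is.

(P3) Both steps leave the rules for $q$ unchanged. So every fixpoint $I$ of either program satisfies $I(q)=\Phi_P(I)(q)$. The two operators agree at every such $I$. For (a), this holds because minimum distributes over maximum. For (b), it holds because $I(q)=[\![E]\!]_I$. Hence the fixpoints are the same.

(P4) Let $L$ be any library disjoint from $P$ that names all elements $\varepsilon a$ of the type of $Y$. Plain ones exist by Theorem 4, and individuals are already named. By Lemma 2, the two operators agree at every interpretation that gives $L$ its values. Hence the fixpoints are the same.

(P5) If $q$ and $r$ have the same value, replacing one by the other preserves the fixpoints of every program extending $L$.

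Otherwise their values differ at some full argument tuple $\bar d$. For each $d_i$ of predicate type, Theorem 4 gives a fresh library predicate $g_i$ whose value maps $T^*$ to $d_i$ and maps $F$ and $T$ to $\varepsilon|d_i|$. Let $a:o$ be fresh, and put $A_i=g_i\,a$. If $d_i$ is an individual, put $A_i=d_i$.

Let $w$ be a library predicate for the identity if one of the two differing truth values is $T$, and for double negation otherwise. Then $w$ maps exactly one of them to $T$. By (†), the flat program consisting of these libraries and
$$a\leftarrow w\,(q\,A_1\cdots A_n)$$
distinguishes $q$ from $r$.

(P6) The answer set $M$ remains supported after $C$ is added. Every fixpoint over $M$ of the enlarged program is a model of $P$. It therefore lies above the equilibrium model of $P$ over $M$, and so it is total. ∎

## Appendix C. Proofs of Section 5

Until the end of the proof of Theorem 6, let $\mathcal S$ satisfy (P1)–(P6). Call $P$ *settled* if $\mathcal S(P)=\mathcal E(P)$.

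By Proposition 5, being settled is preserved in both directions by the transformations in (P1), (P2) and (P3). In particular, repeated use of (P2) lets us add or remove a library that is disjoint from the rest of the program.

### C.1 Flat programs

**Lemma 11.** Every $\mathcal S$-answer set is supported.

*Proof.* For each predicate $p$ of $P$, take a fresh predicate $p'$. Let $D$ contain $p'\,\bar R\leftarrow B$ for each rule $p\,\bar R\leftarrow B$ of $P$. By (P2), each $M\in\mathcal S(P)$ extends to an answer set of $P\cup D$ in which $p'$ denotes $|\Phi_P|(M)(p)$.

Let $P'$ consist of $D$ and the rules $p\,\bar R\leftarrow p'\,\bar R$. By (P3a), it has the same answer sets as $P\cup D$.

In $P'$, use (P3b) to replace every $p$ in a body by $p'$. The unprimed predicates now occur in no body. By (P2), $p$ and $p'$ denote the same relation in every answer set. Thus $M=|\Phi_P|(M)$. ∎

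**Lemma 12.** Every propositional program is settled.

*Proof.* Process the predicates $a_1,\dots,a_k$ in turn. At step $i$, use (P1) to delete the rules for $a_i$ that contain $a_i$ positively. Then use (P3a) to unfold every positive occurrence of $a_i$ in the remaining rules. After this step, none of $a_1,\dots,a_i$ occurs positively in a body.

So we may assume that predicates occur in bodies only under negation. Then $\Phi_P$ takes only total values, and $\mathcal E(P)$ is the set of supported interpretations. Lemma 11 gives $\mathcal S(P)\subseteq\mathcal E(P)$.

Conversely, let $M$ be supported. Keep only the rules whose bodies are true in $M$. Their heads are exactly the true predicates, and their bodies mention only false predicates. We can therefore build this subprogram from the empty one by (P2), adding the false predicates first. By (P1) and (P2), it has $M$ as an answer set. Adding the other rules by (P6) gives $M\in\mathcal S(P)$. ∎

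**Lemma 13.** Every flat program is settled.

*Proof.* First we eliminate existential variables. For one such variable, take the library that (P4) provides for $\mathcal S$, and enlarge it by a disjoint plain library naming all $\varepsilon a$ of the relevant type. Instantiation over this library is valid for both $\mathcal S$ and $\mathcal E$, and it preserves flatness. It replaces one rule by finitely many rules with fewer existential variables, so the process terminates.

Let $L$ now consist of all library predicates and their rules. The rules outside $L$ have no variables.

Suppose one of them has a literal $E$ or ${\sim}E$ in which the leftmost symbol of $E$ is a predicate of $L$. Add a fresh proposition $n$ with the rule $n\leftarrow E$, by (P2). Replace that occurrence of $E$ by $n$, using (P3b) backwards. Then unfold the body of $n\leftarrow E$ by (P3a). The new rules again have no variables. Repeat this as long as possible.

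To prove termination, associate a tree with each closed atom. For $q$ in $L$, the children of $q\,\bar A$ are the atoms of the body literals of the rules for $q$, instantiated by $\bar A$. All other atoms are leaves. It suffices to show that these trees are finite.

Call individual constants *good*. Call a closed atom good if its tree is finite. Call a closed expression of function type good if it takes good arguments to good expressions. The non-library predicates and $\approx$ are good. Induction along the dependencies shows that each $q$ in $L$ is good: for good $\bar A$, the finitely many children of $q\,\bar A$ are built by application from good expressions. Hence every closed expression is good.

At the end, $L$ is disjoint from the remaining program, which is propositional. Remove $L$ and apply Lemma 12. ∎

### C.2 Systems of equations

For a tuple $x=(x_1,\dots,x_k)$ of distinct predicate constants, let $D_x$ be the set of its three-valued interpretations. Let $f:D_x\to D_x$ be admissible.

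After currying, the components of $f$ are total elements. By Theorem 4, they are the values of predicates $f_i$ in a library disjoint from $x$. Any library with such predicates, together with the rules
$$x_i\,\bar R\leftarrow f_i\ x_1\cdots x_k\ \bar R,$$
is called a *presentation* of $f$.

**Lemma 14.** All presentations of $f$ have the same answer sets when restricted to $x$. Denote this set by $\mathcal S[f]$.

More generally, let $P$ extend a library $L$, and let $x$ list its remaining predicates. Let $f$ be the operator that $\Phi_P$ induces on $D_x$ when $L$ is given its values. Then the restriction of $\mathcal S(P)$ to $x$ is $\mathcal S[f]$.

*Proof.* Library predicates with equal values are interchangeable under $\mathcal E$. By Lemma 13, they are interchangeable under $\mathcal S$ in flat programs. By (P5), they are interchangeable under $\mathcal S$ in all programs.

Given two presentations with disjoint libraries, add the second library to the first presentation. Replace each $f_i$ by its counterpart, and remove the first library. If the libraries are not disjoint, pass through a third presentation whose library is disjoint from both.

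For the general statement, use (P2) to add fresh predicates $f_i$ to $P$. Give them a rule $f_i\,\bar X\,\bar R\leftarrow B[\bar X/x]$ for each rule $x_i\,\bar R\leftarrow B$, where the variables $\bar X$ are fresh. These are library predicates whose values are the components of $f$. The corresponding presentation unfolds, by (P3a), to the enlarged program. ∎

We also write $\mathcal S[f]$ as $\mathcal S[x=f(x)]$, and we use the same notation for several blocks of equations.

**Lemma 15.** The following hold for admissible maps.

1. $\mathcal S[x=f(x),\ y=g(x)]=\{(M,|g|(M)):M\in\mathcal S[f]\}$.
2. $\mathcal S[x=f(x,y),\ y=h(x,x,y)]=\mathcal S[x=f(x,y),\ y=h(f(x,y),x,y)]$.
3. If $M\in\mathcal S[f]$ and $|g|(M)\le M$, then $M\in\mathcal S[f\vee g]$.
4. For $k:[\![o]\!]\to[\![o]\!]$, we have $\mathit{true}\in\mathcal S[k]$ iff $k(T^*)=T$.

*Proof.* We use Lemma 14 throughout.

Statement (1) follows from (P2).

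For (2), take the rules $x_i\,\bar R\leftarrow f_i\,x\,y\,\bar R$ and $y_j\,\bar R\leftarrow h_j\,x\,x\,y\,\bar R$. In each rule of the second kind, (P3b) replaces the first occurrence of each $x_i$ by the closed expression $f_i\,x\,y$.

For (3), add a disjoint library for $g$ to a presentation of $f$. By (P2), its predicates receive their classical meanings. The rules $x_i\,\bar R\leftarrow g_i\,x\,\bar R$ are then satisfied, and (P6) lets us add them.

Statement (4) follows from Lemma 13 and (†). ∎

Applying (2) with the two blocks exchanged, and then (1), gives
$$\mathcal S[x=f(x,y),\ y=g(x)]=\{(M,|g|(M)):M\in\mathcal S[x=f(x,g(x))]\}.\tag{E}$$
Applying (E) in both ways to the system $x=g(y),\ y=h(x)$ gives
$$\{(M,|h|(M)):M\in\mathcal S[g\circ h]\}=\{(|g|(N),N):N\in\mathcal S[h\circ g]\}.\tag{R}$$
This is a set-valued form of the composition identity of iteration theories (Bloom and Ésik 1993). Carayol and Ésik (2015) study such identities for the well-founded fixpoint.

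### C.3 Proof of Theorem 6

One direction is Proposition 5. For the other, fix a program $P$ with signature $x$, and put $f=\Phi_P$. By Lemma 14, $\mathcal S(P)=\mathcal S[f]$.

Both $\mathcal S(P)$ and $\mathcal E(P)$ contain only supported interpretations. So fix a supported $M$, and define
$$I_0=\bot_M,\qquad I_{n+1}=f(I_n).$$
This sequence increases and reaches the least fixpoint $I$ over $M$, say $I=I_m$. By Proposition 3, we must show that $M\in\mathcal S[f]$ iff $I$ is total.

Write $\mathbf F$ and $\mathbf T$ for the interpretations that are constantly $F$ and constantly $T$.

**Case 1: $I$ is not total.** Define $h:D_x\to[\![o]\!]$ and $g:[\![o]\!]\to D_x$ by
$$h(X)=\begin{cases}F&\text{if }|X|\ne M,\\T^*&\text{if }X\preceq I,\\T&\text{otherwise,}\end{cases}\qquad g(F)=\mathbf T,\quad g(T^*)=I,\quad g(T)=\varepsilon M.$$
Both maps are $\preceq$-monotonic, and $g$ preserves totality. So does $h$, because no total $X$ satisfies $X\preceq I$.

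We claim that $f\le g\circ h$.

- If $X\preceq I$, then $f(X)\preceq f(I)=I$.
- If $X$ is any other interpretation over $M$, then $f(X)\preceq\varepsilon M$.
- In the remaining case, $g(h(X))=\mathbf T$.

Suppose that $M\in\mathcal S[f]$. Since $|g\circ h|(M)=M$, Lemma 15(3) gives
$$M\in\mathcal S[f\vee(g\circ h)]=\mathcal S[g\circ h].$$
By (R), $\mathit{true}=|h|(M)\in\mathcal S[h\circ g]$. But $h(g(T^*))=h(I)=T^*$, which contradicts Lemma 15(4). Hence $M\notin\mathcal S[f]$.

**Case 2: $I$ is total.** We want to insert each $I_n$ into the program. It need not be total, so we use instead the map $K_n:D_x\to D_x$ given by
$$K_n(X)(p)\,\bar d=\begin{cases}F&\text{if }|X|\ne M,\\(\varepsilon M)(p)\,\bar d&\text{if }|X|=M\text{ and }X,\bar d\text{ are total},\\I_n(p)\,\bar d&\text{otherwise.}\end{cases}$$
This is monotonic in $X$ and in $\bar d$, because totality is upward closed and $I_n\preceq\varepsilon M$. It preserves totality by construction. So $K_n$ is admissible. We also have $K_n\le K_{n+1}$, and $I_n\preceq K_n(X)$ whenever $|X|=M$.

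If $Z$ is total and lies over $M$, then so does $f(Z)$, which therefore agrees with $\varepsilon M$ at total arguments. It follows that, for every $Z$,
$$|Z|=M\ \text{ and }\ I_n\preceq f(Z)\quad\Longrightarrow\quad K_n(Z)\le f(Z).\tag{$*$}$$
In particular $K_0\le f$.

*Claim.* $\mathcal S[K_n\vee f]=\mathcal S[K_{n+1}\vee f]$ for every $n$.

Define the admissible map
$$G(Z,X)=\begin{cases}K_{n+1}(Z)&\text{if }|X|=M,\\ \mathbf F&\text{otherwise,}\end{cases}$$
and note that $G(X,X)=K_{n+1}(X)$.

Let $X,Y\in D_x$ be arbitrary, and put $Z=K_n(X)\vee Y$. We show that $G(Z,X)\le f(Z)$. This is trivial unless $|X|=|Z|=M$. In that case $I_n\le Z$, and both lie over $M$, so $I_n\preceq Z$. Hence $I_{n+1}\preceq f(Z)$, and $(*)$ applies.

Let $y$ be a fresh copy of $x$, and abbreviate $K_n(x)\vee y$ by $z$. Then
$$\begin{aligned}
\mathcal S[x=z,\ y=f(x)]
&=\mathcal S[x=z,\ y=f(z)]\\
&=\mathcal S[x=z,\ y=f(z)\vee G(z,x)]\\
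&=\mathcal S[x=z,\ y=f(x)\vee G(x,x)].
\end{aligned}$$
The first and third equalities are Lemma 15(2). The second holds because the two maps are equal.

Now eliminate $y$ from the first and last systems by (E). We obtain
$$\mathcal S[K_n\vee f]=\mathcal S[K_n\vee f\vee K_{n+1}]=\mathcal S[K_{n+1}\vee f],$$
which proves the claim.

Since $K_0\vee f=f$, the claim gives $\mathcal S[f]=\mathcal S[K_m\vee f]$.

Because $I_m=I$ is total, $K_m(X)$ equals $I$ when $|X|=M$ and equals $\mathbf F$ otherwise. Thus $K_m=g\circ h$ for the admissible maps
$$h(X)=\begin{cases}T&\text{if }|X|=M,\\F&\text{otherwise,}\end{cases}\qquad g(F)=\mathbf F,\quad g(T^*)=g(T)=I.$$
We have $h(g(T^*))=T$, so $\mathit{true}\in\mathcal S[h\circ g]$ by Lemma 15(4). By (R), $M=|g|(\mathit{true})\in\mathcal S[K_m]$.

Finally, $|f|(M)=M$, so Lemma 15(3) gives $M\in\mathcal S[K_m\vee f]=\mathcal S[f]$. ∎

### C.4 Proof of Proposition 7

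We recall the AFT semantics of Bogaerts et al. (2024). For two-valued interpretations $X\le M$, each expression receives a lower and an upper value.

- A predicate $p$ receives $(X(p),M(p))$.
- Variables, individual constants and $\approx$ are *exact*: their two values are equal.
- Applying $(f,g)$ to $(l,u)$ gives $\big(\bigwedge_{l\le d\le u}f\,d,\ \bigvee_{l\le d\le u}g\,d\big)$.
- Negation maps $(l,u)$ to $(\neg u,\neg l)$.

Let $A_M(X)(p)\,\bar a$ be true when, for some rule $p\,\bar R\leftarrow B$ and some two-valued state sending $\bar R$ to $\bar a$, every literal of $B$ has lower value true. For supported $M$, this defines a monotonic operator on $\{X:X\le M\}$. The interpretation $M$ is *AFT stable* iff it is supported and is the least fixpoint of $A_M$.

**The AFT semantics.** On propositional programs it is the stable model semantics, so (P1) holds.

For (P2), the new rules do not affect the iteration on the old predicates. Once these have reached $M$, the new predicate receives its classical meaning.

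For (P6), adding a rule satisfied by $M$ keeps $M$ supported and can only increase $A_M$.

Library predicates reach their exact classical meanings after finitely many iterations, so they may be fixed at those meanings from the start. Existential variables range over two-valued elements, and Theorem 4 provides names for all of them. This gives (P4).

For (P5), library predicates with equal classical meanings are therefore interchangeable. Those with different classical meanings are distinguished by a flat rule $a\leftarrow q\,\bar c$, where $\bar c$ names a tuple at which they differ.

AFT stable models are minimal, so (P3) fails by Corollary 8.

**Without (P1).** Take all supported interpretations. The fixpoint arguments of Appendix B prove (P2)–(P4), the argument just given proves (P5), and (P6) is immediate. The program $a\leftarrow a$ now has two answer sets.

**Without (P2).** Give the program with empty signature its one interpretation, and give every other program no answer set.

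**Without (P4).** Over each two-valued element there is a least total element. Where it is not $F$, it is $T$ at total argument tuples and $T^*$ at the others. Let existential variables range over these elements only, and define answer sets by condition (3) of Proposition 3.

The modified operator is admissible and has the same projection. Plain libraries keep their values. Hence the arguments of Appendix B prove the other five postulates.

For $a\leftarrow G\,a$, with $G:o\to o$ existential, $T^*$ is now a fixpoint. So no answer set makes $a$ true, whereas one does under $\mathcal E$.

**Without (P6).** Keep $M\in\mathcal E(P)$ only when $\Phi_P$ has exactly one fixpoint over $M$. This changes nothing on flat programs, where a total fixpoint is determined by its projection. So (P1) holds, and the arguments of Appendix B prove (P2)–(P5).

The program with the rules $p\,R\leftarrow R$ and $p\,R\leftarrow p\,R$ loses its answer set, because the identity and double negation are both fixpoints over it. ∎

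## Appendix D. Proofs of Section 6

**Proof of Theorem 9.** Call a set $N$ of closed atoms *supported* if it consists exactly of the heads of the rules of $\mathrm{Gr}(P)$ whose bodies are true in $N$. Stable models are supported.

Every two-valued element $b$ is the classical meaning of $c_{\varepsilon b}$. Consequently $M\mapsto N_M$ is injective, and $N_M$ is supported iff $M$ is.

*Step 1: the extensional supported sets are exactly the sets $N_M$ with $M$ supported.*

Let $N$ be supported. Define a relation $E\Vdash a$ between closed expressions and two-valued elements as follows.

- At type $\iota$, it means $E=a$.
- At type $o$, it means that $a$ is true iff $E\in N$.
- At function types, it means that $E\,A\Vdash a\,b$ whenever $A\Vdash b$.

The relation is preserved by application, and it relates $\approx$ to equality.

Each predicate $c$ of $\mathcal L$ is related to its classical meaning. This follows by induction along the dependencies: since $N$ is supported and $\mathcal L$ has no existential variables, $c\,\bar A\in N$ iff some body for $c$, instantiated by $\bar A$, is true in $N$.

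In particular $c_{\varepsilon b}\Vdash b$ for every $b$. By induction on types, each expression is therefore related to at most one element.

We claim that $E\cong E'$ iff $E$ and $E'$ are related to a common element. The base cases are immediate. At a function type, the implication from right to left follows directly from the induction hypothesis.

For the converse, let $E\cong E'$. For each $b$ we have $c_{\varepsilon b}\cong c_{\varepsilon b}$. Hence $E\,c_{\varepsilon b}$ and $E'c_{\varepsilon b}$ are related to a common element, which we call $a\,b$. If $A\Vdash b$, then $E\,A\cong E'c_{\varepsilon b}$ and $E\,c_{\varepsilon b}\cong E'A$. So both $E\,A$ and $E'A$ are related to $a\,b$. Thus $E\Vdash a$ and $E'\Vdash a$, which proves the claim.

If $N$ is extensional, each predicate $p$ of $P$ is therefore related to an element $M(p)$. Every closed expression is then related to its meaning in $M$, so $N=N_M$.

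Conversely, let $N=N_M$. Induction on types, using uniqueness of the related element, shows that every closed expression is related to its meaning in $M$. So $N$ is extensional.

*Step 2: the least model of the reduct.*

Let $M$ be supported. Let $I$ be the least fixpoint of $\Phi_P$ over $M$, and let $I_0=\bot_M,I_1,\dots$ be its approximations. Extend all of them by the values of $\mathcal L$. Let $H$ be the least model of $\mathrm{Gr}(P)^{N_M}$. We prove that
$$H=\{E:[\![E]\!]_I=T\}.\tag{1}$$

Note that $N_M=\{E:[\![E]\!]_I\ne F\}$. If a ground rule survives in the reduct, all its negative literals have value $T$ in $I$. Since $I$ is a model, the right side of (1) is closed under the reduct. It therefore contains $H$.

For the other inclusion, define a relation $d\lhd E$ between three-valued elements and closed expressions. It requires $|d|$ to be the meaning of $E$ in $M$. At predicate types it also requires that, for all full argument tuples with $\bar e\lhd\bar A$ componentwise,
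$$d\,\bar e=T\quad\Longrightarrow\quad E\,\bar A\in H .$$
This relation is preserved by application, and it holds for individuals and for $\approx$.

Consider a rule of $P\cup\mathcal L$ and an index $n$. Suppose that $I_n(q)\lhd q$ for every predicate $q$ in its body. Suppose also that a state $s$ and a closed substitution $\theta$ satisfy $s(V)\lhd\theta(V)$ for each variable $V$ of the rule.

If the body has value $T$ under $I_n$ and $s$, then its instantiated positive literals belong to $H$, and its instantiated negated atoms lie outside $N_M$. Hence the instantiated head belongs to $H$.

We use this observation twice. First, induction along the dependencies gives $I(c)\lhd c$ for every predicate $c$ of $\mathcal L$; there are no existential variables to consider. In particular $\varepsilon b\lhd c_{\varepsilon b}$.

Second, we show by induction on $n$ that $I_n(p)\lhd p$ for every predicate $p$ of $P$. The case $n=0$ holds because $\bot_M$ never takes the value $T$.

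Suppose $I_{n+1}(p)\,\bar e=T$ and $\bar e\lhd\bar A$. By Lemma 2, some rule for $p$ has body value $T$ under $I_n$, with existential values of the form $\varepsilon b$. Instantiate its head variables by $\bar A$ and its existential variables by the corresponding $c_{\varepsilon b}$. The observation gives $p\,\bar A\in H$.

Thus $[\![E]\!]_I\lhd E$ for every closed $E$, which completes the proof of (1).

*Step 3.* By (1), $N_M$ is stable iff no closed atom has value $T^*$ in $I$. If $I$ is total, this condition holds. If $I$ is not total, then $I(p)\,\bar e=T^*$ for some total $\bar e$, and the atom $p\,c_{e_1}\cdots c_{e_n}$ violates it. Proposition 3 and Step 1 now give the theorem. ∎

## Appendix E. Proofs of Section 7

**Proof of Theorem 10.** Projection is injective on equilibrium models by Proposition 3. Both semantics select only supported interpretations, so fix a supported $M$.

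Let $I$ be the least fixpoint of $\Phi_P$ over $M$. Let $J$ be the least fixpoint of the operator $A_M$ from Appendix C.4. We must show that $I$ is total iff $J=M$.

By considering the least level at which either property fails, it suffices to prove the following. If both properties hold below level $\ell$, then they are equivalent at level $\ell$.

Predicates depend only on their own and lower levels. So we may fix the lower levels at their final values and compute level $\ell$ by iteration. Let $I_n$ be the iterates of $\Phi_P$ from $\bot_M$. Let $J_n$ be the iterates of $A_M$ from the empty relations.

We prove by induction on $n$ that, for $p$ of level $\ell$ and total $\bar d$,
$$I_n(p)\,\bar d=T\quad\Longleftrightarrow\quad J_n(p)\,|\bar d|=\mathit{true}.\tag{2}$$
For $n=0$ both sides fail.

For the induction step, Lemma 2 lets us consider only total states $s$. The projections of those that send the head variables to $\bar d$ are exactly the two-valued states that send them to $|\bar d|$.

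In a rule for $p$, every argument mentions only predicates of lower level. It therefore has a total value $e$ under $I_n$ and $s$, and the exact value $|e|$ under $(J_n,M)$ and $|s|$. We check that a literal has value $T$ in the first evaluation iff its lower value is true in the second.

- For a positive literal whose leftmost symbol is a predicate of level $\ell$, this is the induction hypothesis.
- Any other positive literal is total in the first evaluation and exact in the second. Both conditions say that it is true in $M$ under $|s|$.
- For a literal ${\sim}E$, both conditions say that $E$ is false in $M$ under $|s|$. Indeed, $I_n$ lies over $M$, and the upper value of $E$ is its value in $M$.

This proves (2), which passes to the limits $I$ and $J$.

Finally, $I$ is total at level $\ell$ iff $I(p)\,\bar d=T$ for all $p$ of that level and all total $\bar d$ with $M(p)\,|\bar d|$ true. By (2), this holds iff $J=M$ at level $\ell$. ∎
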